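\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Discrete Nonlinear Schr\"odinger breathers in coloured noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a strongly localized breather of the Discrete Nonlinear
Schr\"odinger (DNLS) equation, driven by Gaussian noise with a power-law
spectrum, initially loses norm linearly in time, and we find the rate with
its exact constant. In noise with a smooth, rapidly decreasing spectrum the
breather outlives every power of the nonlinearity.
\end{abstract}

\section{Introduction}
A DNLS lattice whose sites are in contact with independent heat baths is
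described by
\begin{equation}
i\dot A_j+\gamma\rho_jA_j+\varepsilon\sum_{k\sim j}A_k+(h_j+V_j)A_j=0,
\qquad V_j(t)=-\beta\int_0^tC(t-s)\dot\rho_j(s)\,ds. \label{dnls}
\end{equation}
Here $\rho_j=|A_j|^2$, $\varepsilon>0$, and $k\sim j$ means that the sites
are neighbours. The lattice is any finite or infinite graph of bounded
degree. The $h_j(t)$ are independent centred stationary Gaussian processes,
with covariance $C$ and spectrum
$S(\omega)=\hat C(\omega)=\int C(t)e^{i\omega t}dt$. The nonlinear damping
$V_j$ is tied to the noise by the fluctuation--dissipation relation at
inverse temperature $\beta\ge0$. The norm $\sum\rho_j$ is conserved, and we
set it equal to 1.

For white noise, $C=D\delta(t)$, we count half of the delta function at the
end of an interval, so that $V_j=-\frac12\beta D\dot\rho_j$. This is the
model of Christiansen et al.\ \cite{cgjr}. From simulations and a collective
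coordinate approximation they found that breathers have a finite life, and
decay linearly in time at a rate proportional to $D(\varepsilon/\gamma)^2$.
In their review, Eilbeck and Johansson \cite[Sec.~9]{ej} asked whether this
picture survives for coloured noise. We answer this question, and also prove
the white noise rate.

We say that $S$ has {\em order} $\alpha>0$ if it is smooth and, for suitable
positive constants,
$$
S(\omega)\ge K^{-1}(1+|\omega|)^{-\alpha},\qquad
|S^{(n)}(\omega)|\le K_n(1+|\omega|)^{-\alpha-n}\quad(n\ge0).
$$
Order $0$ means white noise. Ornstein--Uhlenbeck noise has order 2, and the
displacement of a damped thermal oscillator has order 4.

Let the breather sit at a site $0$ with $q\ge1$ neighbours, and define
\begin{equation}
m=1-\rho_0,\qquad T_\delta=\inf\{t:m(t)\ge\delta\},\qquad
\Gamma=2q\,\frac{\varepsilon^2}{\gamma^2}\,S(\gamma). \label{rate}
\end{equation}
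We take non-random initial data with $m(0)\le m_*\gamma^{-2}$. This includes
both a single excited site and the exact one-site breather \cite{ma}.

\medskip\noindent{\bf Theorem 1.} {\em Fix the lattice, $\varepsilon$, $S$,
$m_*$, $\beta_0$ and an integer $L\ge1$, with $L\ge\alpha+3$ in (i) and
(ii). There are $K,\delta_0>0$ such that the following hold for all large
$\gamma$ and all $0\le\beta\le\beta_0$.

(i) If $S$ has order $\alpha\ge0$ and $X=\Gamma t$ lies in
$[\gamma^{-3/2},1]$, then
$$
-K\bigl(\sqrt X+\gamma^{-1/5}+\beta\gamma X\bigr)\le
\frac{\E\,m(t)}{\Gamma t}-1\le K\bigl(\sqrt X+\gamma^{-1/5}\bigr).
$$

(ii) If $S$ has order $\alpha\ge0$ and $\gamma^{-3/2}<\delta\le\delta_0$,
then
$$
-K\bigl(\sqrt\delta+\gamma^{-1/5}\bigr)\le
\frac\Gamma\delta\,\E\min(T_\delta,\gamma^L)-1\le
K\bigl(\sqrt\delta+\gamma^{-1/5}+\beta\gamma\delta\bigr),
$$
where the right-hand inequality assumes $\beta\gamma\delta\le\delta_0$.

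(iii) If $S$ is a Schwartz function, then with probability at least
$1-\gamma^{-L}$ we have $m(t)\le K\gamma^{-2}$ for all $t\le\gamma^L$.}

\medskip\noindent{\bf Theorem 2.} {\em On $\mathbb Z^d$, let $S$ have order
$\alpha\ge0$. For all $\gamma$, all $\beta\ge0$, all initial data and every
finite set $\Lambda_0$, almost surely
$\liminf_{t\to\infty}\sum_{j\in\Lambda_0}\rho_j(t)=0$.}

\medskip
Thus $D$ has to be replaced by the spectrum at the breather frequency. The
time needed to lose a small fixed fraction of the norm is at least of order
$\gamma^{2+\alpha}$ at every fixed temperature, and exactly of this order
when $\beta\gamma$ is bounded. The term $\beta\gamma X$ in (i) cannot be
dropped (Section~\ref{life}).

The difficulty is that the emitted radiation need not leave. Once its norm
exceeds $1/\gamma$ it may itself be strongly nonlinear, so that one cannot
linearize about the breather. Our proof makes no assumption about its motion.

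{\bf Historical note}. The form of (\ref{rate}) is what a golden rule or
Landau--Teller argument suggests; see \cite{bcg} for a rigorous version of
the latter in molecular collisions, and \cite{mal} for the role of the
spectral tail in a single noisy oscillator. After \cite{cgjr}, DNLS
breathers were simulated in white noise by Ebrahimi et al.\ \cite{edj}, and
under random phase kicks by Das et al.\ \cite{dgil}, who also give a kinetic
theory for a linear defect. Rigorous work includes diffusion for the linear
equation in a Markov potential \cite{ks}, convergence to equilibrium for a
finite thermostatted chain \cite{ho}, and relaxation bounds for Brownian
motion on the DNLS energy surface \cite{as}. We know of no earlier proof of a
decay rate for (\ref{dnls}), even in white noise.

Our tools have well-known origins. These are high-order normal forms for
localized oscillations \cite{bfg,bam}, the adiabatic invariant of a tall DNLS
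breather \cite{iub}, the Hamiltonian nature of memory friction \cite{zw}, and
Gaussian integration by parts \cite{nov}.

\section{Slow and Fast Noise}
We write $a\lesssim b$ or $a=O(b)$ with constants depending only on the data
fixed in Theorem~1. A quantity is {\em negligible} if it is $O(\gamma^{-n})$
for every $n$. For $k\sim0$ put
$$
w_k=A_0A_k^*,\qquad v_k=-w_k,\qquad v_0=\sum_{k\sim0}w_k,
$$
and let $v_j=0$ at the other sites. Since
\begin{equation}
\dot\rho_j=-2\varepsilon\sum_{k\sim j}\Im(A_j^*A_k), \label{cur}
\end{equation}
$\sqrt m$ and the $|A_j|$ have bounded Lipschitz constants. Also $V_j=O(1)$,
because $\int|C|<\infty$.

For rough noise, (\ref{dnls}) is interpreted through the substitution
$A_j=e^{iW_j}\tilde A_j$, $\dot W_j=h_j$. By (\ref{cur}) this gives a
Volterra equation in $\ell^2$, whose Lipschitz constant on the unit ball does
not depend on $W$. Hence there is a unique global solution. By Gronwall's
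inequality it is continuous under locally uniform convergence of each $W_j$.

Let $0\le\chi\le1$ be smooth and even, equal to 1 on $[-\frac14,\frac14]$
and supported in $[-\frac12,\frac12]$. Set
$$
M=\kappa\gamma,\qquad\tau=\gamma^{-19/20},\qquad
S_\lo=S\chi(\omega/M),\qquad S_\hi=S-S_\lo,
$$
where the constant $\kappa\le1$ is chosen in Section~\ref{inv}. We realize
the noise as $h_j=y_j+b_j$, where the two parts are independent, with spectra
$S_\lo,S_\hi$ and covariances $C_\lo,C_\hi$.

Let $S$ have order $\alpha$, and put $c(t)=\chi(t/\tau)C_\hi(t)$. Then
$C_\hi-c$ is a Schwartz function with negligible seminorms, and
\begin{equation}
\int(1+\gamma|t|)^2|c(t)|\,dt\lesssim\gamma^{-\alpha},\qquad
\hat c(0)\text{ and }\hat c(\gamma)-S(\gamma)\text{ are negligible}.
\label{c}
\end{equation}
To see this for $\alpha>0$, split $S_\hi$ into the pieces
$S[\chi(\omega/2R)-\chi(\omega/R)]$, $R=M,2M,4M,\dots$. The $n$th derivative
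of the inverse transform of a piece is $O(R^{1+n-\alpha}(1+R|t|)^{-l})$ for
every $l$. Now sum over $R$, and use $M\tau=\kappa\gamma^{1/20}$. For white
noise, $C_\hi$ is $D\delta(t)$ minus $M$ times a fixed Schwartz function of
$Mt$, and the claim is immediate.

Let $r_j$ be obtained from $h_j$ by the Fourier multiplier
$(\hat c-S_\hi)/S$. Its variance is negligible, since $1/S$ grows
polynomially. The process $\xi_j=b_j+r_j$ satisfies
$\E\,\xi_j(t)h_j(s)=c(t-s)$. In particular $\xi_j(t)$ is {\em exactly}
independent of the noise before time $t-\tau$.

In proving (i) and (ii) we convolve all these processes with an even smooth
probability density, supported in an interval of length at most
$e^{-\gamma}$. The damping kernel is left unchanged. The cross covariance
becomes a smooth even function $c^\sharp$, supported in $[-\tau,\tau]$, which
again satisfies (\ref{c}). All estimates are uniform in the smoothing, which
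is removed in Section~\ref{life}.

The slow noise and the slow damping are described by the variables
$$
z_{j,n}(t)=\frac1{\gamma M^n}\Bigl(y_j^{(n)}(t)
-\beta\int_0^tC_\lo^{(n)}(t-s)\dot\rho_j(s)\,ds\Bigr),\qquad n\ge0 .
$$
They obey $\dot z_{j,n}=Mz_{j,n+1}-a_n\dot\rho_j$. The numbers
$a_n=\beta C_\lo^{(n)}(0)/(\gamma M^n)$ are uniformly bounded, and vanish for
odd $n$. Put $\nu=\varepsilon/\gamma$ and
$R_j=i(A_j\partial_{A_j}-A_j^*\partial_{A_j^*})$. For a function $F(A,z)$ we
then have
\begin{equation}
\dot F=\gamma\LL F+\sum_j(b_j+f_j)R_jF,\qquad
f_j=-\beta\int_0^tC_\hi(t-s)\dot\rho_j(s)\,ds, \label{evol}
\end{equation}
where $\LL$ is the vector field
$$
\LL A_j=i(\rho_j+z_{j,0})A_j+i\nu\sum_{k\sim j}A_k,\qquad
\LL z_{j,n}=\kappa z_{j,n+1}-a_n\LL\rho_j .
$$

The functions used below involve only a fixed finite set of sites. Let
$\mathcal G$ be the event that, at these sites,
\begin{equation}
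\sup_n|z_{j,n}(t)|\le\gamma^{-1/3},\qquad
\Bigl|\int_{t-s}^th_j\Bigr|\le\gamma^{-1/3}
\qquad(0\le t\le\gamma^L+\tau,\ 0\le s\le\tau). \label{good}
\end{equation}
The Gaussian part of $z_{j,n}$ has standard deviation
$O(2^{-n}\gamma^{-1/2})$, and that of its time derivative is
$O(2^{-n}\gamma^{1/2})$. The damping part is $O(1/\gamma)$, by Bernstein's
inequality $\|C_\lo^{(n)}\|_1\le(M/2)^n\|C_\lo\|_1$. The integral in
(\ref{good}) has variance at most $s\sup S$. Kolmogorov's continuity estimate
with high moments, and a union bound over polynomially many intervals, show
that $\mathcal G$ fails with negligible probability.

Every quantity whose expectation we take has an $L^2$ norm bounded by a power
of $\gamma$. The complement of $\mathcal G$ therefore always gives a
negligible contribution.

\section{An Adiabatic Invariant}\label{inv}
We first show that the slow part of the bath leaves a modified $\rho_0$
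invariant to any order. By a {\em term} we mean an expression
$$
\nu^l\times(\text{monomial in }A,A^*)\times
\sum_{n_1,\dots,n_d}g_{n_1\dots n_d}(\rho)\,z_{j_1,n_1}\cdots z_{j_d,n_d}.
$$
The coefficient $g$ depends on finitely many $\rho_j$, on the set where
$1-\rho_0$ and the other $\rho_j$ lie in $[0,\delta_1]$. It is a smooth
$\ell^1$-valued function, with each derivative bounded uniformly in $\gamma$
and $\beta$. The {\em weight} of the term is $3l+d$. On $\mathcal G$, a term
of weight $p$ is $O(\gamma^{-p/3})$.

\medskip\noindent{\bf Lemma.} {\em For every $p\ge3$ there are
$\kappa,\delta_1>0$ and a real finite sum of terms $I$, such that $\LL I$ is
a finite sum of terms of weight greater than $p$. Moreover
\begin{equation}
I=\rho_0+2\nu\sum_{k\sim0}\Re\bigl(w_k\,g_k(\rho,z)\bigr)
+(\text{terms with }l\ge2),\qquad g_k(\rho,0)=\frac1{\rho_0-\rho_k}.
\label{I}
\end{equation}}

\noindent{\em Proof.} Despite the damping, $\LL$ preserves a Poisson
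bracket. Put $x_{j,n}=z_{j,n}+a_n\rho_j$ and define
$$
\{A_j,A_j^*\}=i,\qquad\{x_{j,n},x_{j,n'}\}=-(-1)^{n'}\kappa\,a_{n+n'+1},
$$
with zero bracket for all other pairs of the coordinates $A,A^*,x$. This is
antisymmetric because $a_n=0$ for odd $n$. The Jacobi identity holds because
the coefficients are constant. Note that $\{F,\rho_j\}=R_jF$.

Let $\Sigma_x$ be the derivation with $\Sigma_xA_j=0$ and
$\Sigma_xx_{j,n}=x_{j,n+1}$, and define $\Sigma_z$ in the same way using
$z$. Since $\{x_{j,n+1},x_{j,n'}\}+\{x_{j,n},x_{j,n'+1}\}=0$, the operator
$\Sigma_x$ is a derivation of the bracket. Evaluating on $A_j$ and $x_{j,n}$
gives $\LL=\LL_0+\{\cdot,\nu G\}$, where
$G=\sum_j\sum_{k\sim j}A_j^*A_k$ and
\begin{align*}
\LL_0&=\kappa\Sigma_x+
\Bigl\{\cdot,\sum_j\bigl[\tfrac12(1-a_0)\rho_j^2+x_{j,0}\rho_j\bigr]\Bigr\}
=\mathcal D+\sum_jz_{j,0}R_j,\\
\mathcal D&=\sum_j\rho_jR_j+\kappa\Sigma_z .
\end{align*}
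As the $a_n$ are bounded, the bracket of terms of weights $p_1,p_2$ is a
finite sum of terms of weight at least $p_1+p_2-2$. Only finitely many bonds
of $G$ contribute to its bracket with a term.

A term is an eigenfunction of each $R_j$, with eigenvalue $ie_j$,
$e_j\in\mathbb Z$. Call it {\em charged} if $e_0\ne0$. On its coefficient,
$\mathcal D$ acts as $i\sum e_j\rho_j+\kappa\Sigma_z$, and $\Sigma_z$ has
norm at most $d$ on $\ell^1$. For a charged term and small $\delta_1,\kappa$
we have $|\sum e_j\rho_j|\ge\frac12$ and $\kappa d\le\frac14$. A Neumann
series then inverts $\mathcal D$ among terms of the same weight and monomial.

We now work with formal series ordered by weight. Suppose the vector field
is $\LL_Z=\LL_0+\{\cdot,Z\}$, where $Z$ has weight at least 3 and no charged
terms of weight below $s$. Initially $Z=\nu G$ and $s=3$. Choose $\Phi_s$ so
that $-\mathcal D\Phi_s$ is the charged part of $Z$ of weight $s$, which is a
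finite sum, and put $\mathcal B_s=\{\cdot,\Phi_s\}$. Since $\LL_Z$ is a
derivation of the bracket, $[\LL_Z,\mathcal B_s]=\{\cdot,\LL_Z\Phi_s\}$.
Hence
$$
e^{-\mathcal B_s}\LL_Ze^{\mathcal B_s}=\LL_{Z^+},\qquad
Z^+=Z+\LL_Z\Phi_s+\tfrac12\{\Phi_s,\LL_Z\Phi_s\}+\cdots .
$$
Here $Z^+-Z-\mathcal D\Phi_s$ has weight greater than $s$, so the induction
proceeds. Up to $s=p$ only finitely many charged monomials and degrees $d$
can occur, from a list independent of $\delta_1$ and $\kappa$. One choice of
these constants therefore suffices.

After the last step, $\LL_Z\rho_0=-R_0Z$ has weight greater than $p$. Let $I$
be $e^{\mathcal B_3}\cdots e^{\mathcal B_p}\rho_0$ truncated at weight $p$.
Since $\LL$ does not lower weights, $\LL I$ is as stated.

To first order in $\nu$ each step reads $Z^+=Z+\LL_0\Phi_s$, and $\LL_0$
preserves monomials. Hence only $w_k$ and $w_k^*$ occur in $\Phi_s$ at this
order. Finally $\mathcal D\Phi_3=-\nu\sum_k(w_k+w_k^*)$ gives
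$\{\rho_0,\Phi_3\}=2\nu\sum_k\Re w_k/(\rho_0-\rho_k)$. This proves
(\ref{I}). \hfill$\Box$

\medskip
We take $p=9L+3$. For (i) and (ii) we add a small correction $P$, which will
cancel an oscillating part of the damping:
$$
u=\tau^2+1-I-P,\qquad P=\beta\nu^2\Im\Bigl(\lambda\sum_jv_j^2\Bigr),\qquad
\lambda=\int_0^\infty c(s)e^{-i\gamma s}ds .
$$
By (\ref{c}), $|\lambda|\lesssim\gamma^{-\alpha}$ and
$2\Re\lambda-S(\gamma)$ is negligible. We also put
$$
\mu=\sqrt m+\tau,\qquad\vartheta=\mu+\gamma^{-1/3},\qquad
Q=\frac1{2q}\Bigl(\sum_{k\sim0}\rho_k+\Bigl|\sum_{k\sim0}A_k\Bigr|^2\Bigr)
\le m .
$$
On $\mathcal G$ and for $m\le\delta_1$, (\ref{I}) gives
\begin{equation}
u=m+\tau^2+O(\mu/\gamma),\qquad
F_j:=R_ju=2\nu\Im v_j+O(\vartheta\sqrt Q/\gamma+\gamma^{-2}). \label{u}
\end{equation}
In particular $u$ is positive and comparable to $\mu^2$.

In the next two sections $\gamma^{-3/2}<\delta\le\delta_0\le\delta_1/2$ and
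$\tau\le t\le\gamma^L+\tau$. We write $1_t$ for the indicator of
$\{T_\delta>t-\tau\}$. On this event $m\le\delta_1$ up to time $t$, and
$\sqrt{m(s)}\lesssim\mu(t)$ for $t-\tau\le s\le t$.

\section{Emission}
We compute the mean of the fast noise term $b_jF_j$ in $\dot u$. With
negligible error we replace $b_j(t)$ by $\xi_j(t)$. Regressing $(h,y)$ on
this single Gaussian variable and integrating by parts gives
\begin{equation}
\E[1_t\,\xi_j(t)F_j]=\E[1_tF_j']. \label{ibp}
\end{equation}
The prime denotes the derivative at $\theta=0$ when $h_j(s)$ is changed by
$\theta c^\sharp(t-s)$ and $y_j(s)$ by $\theta\,\E\,r_j(t)y_j(s)$. The first
change vanishes before $t-\tau$, so it does not affect $1_t$. The second does
not affect $A$, and its effect on $z_{j,n}$ is negligible uniformly in $n$.
We therefore need the linearized flow only over a time $\tau$.

Put $c_1(s)=\int_s^\infty c^\sharp$, $\varphi(s)=c_1(t-s)$ and
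$\sigma=\gamma^{-1-\alpha}$, so that $\sigma/\gamma$ is comparable to
$\Gamma$. By (\ref{c}) and an integration by parts, $c_1(0)$ is negligible
and
\begin{equation}
\int_0^\infty(1+\gamma s)|c_1(s)|\,ds\lesssim\sigma,\qquad
\int_0^\infty c_1(s)\sin\gamma s\,ds=-\frac{S(\gamma)}{2\gamma}
+\text{negligible}. \label{c1}
\end{equation}
Write $A_l'=B_l+i\varphi A_j\delta_{lj}$. Then $B(t-\tau)=0$ and
\begin{equation}
\dot B_l=i(\gamma\rho_l+h_l+V_l)B_l+i\varepsilon\sum_{k\sim l}B_k
+i(\gamma\rho_l'+V_l')A_l+\varepsilon\varphi Y_l, \label{B}
\end{equation}
where $Y_j=\sum_{k\sim j}A_k$, $Y_l=-A_j$ for $l\sim j$, and $Y_l=0$
otherwise.

Let $B_*$ be the maximum of $\|B\|_{\ell^2}$ on $[t-\tau,t]$. By
(\ref{cur}), $|\dot\rho_l'|\lesssim|\varphi|+B_*$ uniformly in $l$.
Integrating over $[t-\tau,t]$ and using (\ref{c1}), we get
$$
\int\|\dot\rho'\|_\infty+\int\|V'\|_\infty\lesssim\sigma+\tau B_*,\qquad
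\gamma\int\|\rho'\|_\infty\lesssim\sigma+\gamma\tau^2B_* .
$$
The first two terms of (\ref{B}) conserve the $\ell^2$ norm, so
$B_*\lesssim\sigma+(\tau+\gamma\tau^2)B_*$. Since $\gamma\tau^2\to0$, we
conclude that $B_*$ and these three integrals are $O(\sigma)$ for every
realization of the noise. So is $z'_{l,n}(t)$, uniformly in $n$, because
$|C_\lo^{(n)}|\lesssim\gamma M^n$. These bounds also justify (\ref{ibp}).

Now work on $\mathcal G$, and let $k\sim0$. In the equation for $B_k$ the
second and third terms contribute $O(\mu\sigma)$, since $|A_k|\lesssim\mu$.
For $0\le s\le\tau$, (\ref{dnls}) and (\ref{good}) give
$$
\exp\Bigl(i\int_{t-s}^t(\gamma\rho_k+h_k+V_k)\Bigr)A_0(t-s)
=e^{-i\gamma s}A_0(t)+O\bigl((1+\gamma s)\vartheta\bigr).
$$
Also $Y_k=\mp A_0+O(\mu)$, with the upper sign for $j=0$ and the lower sign
for $j=k$. In these two cases Duhamel's formula and (\ref{c1}) yield
\begin{align*}
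B_k(t)&=\mp\varepsilon A_0(t)\int_0^\infty c_1(s)e^{-i\gamma s}ds
+O(\vartheta\sigma),\\
\Im(A_0B_k^*)&=\pm\frac{\varepsilon S(\gamma)}{2\gamma}+O(\vartheta\sigma).
\end{align*}

We now differentiate $F_j$, using (\ref{I}). Terms with $\nu^2$ give
$O(\sigma/\gamma^2)$. In the terms linear in $\nu$, a factor
$|A_k|\lesssim\mu$ remains unless the derivative falls on the factor $A_k^*$
of $w_k$ or on its conjugate. Hence, up to $O(\vartheta\Gamma)$,
$$
F_0'=2\nu\sum_{k\sim0}\Im(A_0B_k^*)=\frac\Gamma2,\qquad
F_k'=-2\nu\Im(A_0B_k^*)=\frac\Gamma{2q},
$$
where each $F_j$ is varied through its own $h_j$. The other $F_j'$ are
$O(\vartheta\Gamma)$.

For the second moment we note that $m'=2\Re\sum_{l\ne0}A_l^*B_l$ is
$O(\mu\sigma)$. Thus $u'=O(\mu\sigma)$ and $(uF_j)'=O(\mu^2\Gamma)$. We apply
(\ref{ibp}) to $F_j$ and to $uF_j$, and sum over $j$. Up to negligible
errors,
\begin{equation}
\E\Bigl[1_t\sum_jb_jF_j\Bigr]=\Gamma\,\E[1_t(1+O(\vartheta))],\qquad
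\E\Bigl[1_tu\sum_jb_jF_j\Bigr]=O(\Gamma)\,\E[1_t\mu^2]. \label{emit}
\end{equation}

\section{Damping}
The fast damping can be estimated for each realization in $\mathcal G$. By
(\ref{cur}), $\dot\rho_0=2\varepsilon\Im v_0$, and
$\dot\rho_k=2\varepsilon\Im v_k+O(\mu|A_k|)$ for $k\sim0$. For
$0\le s\le\tau$ we have $|A_k(t-s)|\lesssim\sqrt{Q(t)}+s$ and
$$
w_k(t-s)=e^{-i\gamma s}w_k(t)
+O\bigl((1+\gamma s)\vartheta\sqrt Q+s\bigr).
$$
We replace $C_\hi$ by $c$ in (\ref{evol}) and use (\ref{c}). For $j=0$ and
$j\sim0$ this gives
$$
f_j=-2\beta\varepsilon\Im(\lambda v_j)
+O\bigl(\beta\gamma^{-\alpha}(\vartheta\sqrt Q+\gamma^{-1})\bigr).
$$
At the other sites $f_j=O(\beta\gamma^{-\alpha}\mu)$ and
$F_j=O(\gamma^{-2})$. We multiply by $F_j$ from (\ref{u}), and use
$2\Im(\lambda v)\Im v=|v|^2\Re\lambda-\Re(\lambda v^2)$ and
$\sum|v_j|^2=2q\rho_0Q$. The result is
$$
\sum_jf_jF_j=-\beta\gamma\Gamma Q
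+2\beta\varepsilon\nu\Re\Bigl(\lambda\sum_jv_j^2\Bigr)
+O\bigl(\vartheta\Gamma(1+\beta\gamma Q)\bigr).
$$
Since $\LL w_k=iw_k+O(\vartheta\sqrt Q+\gamma^{-1})$, the middle term equals
$\gamma\LL P$ within the same error, so it cancels in $\dot u$. The Lemma
gives $\gamma\LL I=O(\gamma^{-3L})$. With (\ref{evol}) and (\ref{emit}) we
arrive at the balance law
\begin{equation}
\E[1_t\dot u]=\Gamma\,\E\Bigl[1_t\bigl(1+O(\vartheta)
-\beta\gamma Q\,(1+O(\vartheta))\bigr)\Bigr]+O(\gamma^{-3L}).
\label{bal}
\end{equation}
Thus the noise removes norm from the breather at the rate $\Gamma$, while the
damping returns norm from the neighbouring sites.

We take $\delta_0$ so small that the errors $O(\vartheta)$ here are at most
$\frac12$. The term in $Q$ then has a fixed sign for each realization in
$\mathcal G$. As $u>0$ there, we also obtain
\begin{equation}
\E[1_tu\dot u]\le K\Gamma\,\E[1_t\mu^2]+O(\gamma^{-3L}). \label{bal2}
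\end{equation}

\section{Lifetimes}\label{life}
We can now prove Theorem~1. For $t\le\gamma^L$ put
$t_*=\min(t,T_\delta)$ and $m_t=m(t_*)$. Then
$$
\int_\tau^{t+\tau}1_s\dot u(s)\,ds=u(t_*+\tau)-u(\tau),\qquad
\int_\tau^{t+\tau}1_s\,ds=t_* .
$$
On $\mathcal G$, (\ref{u}) and the Lipschitz bound on $\sqrt m$ give
\begin{equation}
u(\tau)=O(\tau^2),\qquad u(t_*+\tau)=m_t+O(\tau\sqrt{m_t}+\tau^2).
\label{ends}
\end{equation}
Also $Q(s)\le\mu(s)^2\lesssim m_{s-\tau}+\tau^2$ when $1_s=1$.

(i) Take $\delta=\delta_0$, and note that $\tau\le\gamma^{-1/5}\sqrt X$.
Integrating (\ref{bal}) and discarding the term in $Q$ gives
$\E m_s\lesssim X$ for all $s\le t$. Integrating (\ref{bal2}) then gives
$\E m_t^2\lesssim X^2$, so that $\Prob(T_{\delta_0}\le t)\lesssim X^2$. Hence
$$
\E m(t)=\E m_t+O(X^2),\qquad \Gamma\,\E t_*=X(1+O(X^2)).
$$
Moreover $\E[1_s\vartheta]\lesssim\sqrt X+\gamma^{-1/3}$ and
$\E[1_sQ]\lesssim X$. Integrating (\ref{bal}) once more, with (\ref{ends}),
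we find
$$
\E m(t)=X\bigl(1+O(\sqrt X+\gamma^{-1/5})\bigr)-\Delta,\qquad
0\le\Delta\lesssim\beta\gamma X^2,
$$
which is (i).

(ii) Take $t=\gamma^L$. When $1_s=1$ we have $Q\lesssim\delta$ and
$\vartheta\lesssim\sqrt\delta+\gamma^{-1/3}$. So (\ref{bal}) and (\ref{ends})
give
$$
\E m_t=\Gamma\,\E t_*\bigl(1+O(\sqrt\delta+\gamma^{-1/3})-\Delta\bigr)
+O(\gamma^{-1/5}\delta),\qquad0\le\Delta\lesssim\beta\gamma\delta .
$$
The upper bound follows from $m_t\le\delta$, after decreasing $\delta_0$ if
necessary. If $\Prob(T_\delta>t)\le\gamma^{-1/5}$, the lower bound follows
from $\E m_t\ge\delta(1-\gamma^{-1/5})$. Otherwise
$\E t_*\ge\gamma^{L-1/5}\ge1/\Gamma$, and the lower bound is trivial.

We now remove the smoothing. The smoothed $m$ converges locally uniformly to
the true one, which preserves (i). The lower limit of the smoothed
$T_\delta$ is at least the true $T_\delta$. For $\delta'<\delta$, the upper
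limit of the smoothed $T_{\delta'}$ is at most the true $T_\delta$. Fatou's
lemma for the bounded times $t_*$, followed by $\delta'\uparrow\delta$, gives
(ii).

(iii) If $S$ is a Schwartz function, all seminorms of $S_\hi$ are negligible.
Then $f_j$ is negligible. Outside an event of negligible probability, the
relevant $b_j$ are at most $\gamma^{-3L}$ on $[0,\gamma^L]$ and $\mathcal G$
holds. By (\ref{evol}) and the Lemma, $I(t)-I(0)=O(\gamma^{-2L})$ up to time
$\min(\gamma^L,T_{\delta_1})$. By (\ref{I}),
$1-I=m+O(\sqrt m/\gamma+\gamma^{-2})$. Hence $m\lesssim\gamma^{-2}$ up to
that time, and so $T_{\delta_1}>\gamma^L$. \hfill$\Box$

\medskip
The integration in (i) shows a little more. Keeping the term in $Q$, we see
that the average of $\E Q$ over $[\tau,t+\tau]$ is
$O((\beta\gamma)^{-1}+X^2)$. For the dimer $Q=m$, so its averaged loss is
much smaller than $X$ when $(\beta\gamma)^{-1}\ll X\ll1$. On general lattices
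the restriction of the linear law to small $\beta\gamma X$ is therefore of
the right order.

\section{Ultimate Destruction}
To prove Theorem~2 we show that the noise cancels the nonlinearity from time
to time. Fix $\eta>0$, and let $\|\cdot\|_0$ be the $\ell^2$ norm on
$\Lambda_0$.

The diagonal element of the free propagator $U(t)$ is
$J_0(2\varepsilon t)^d$, which tends to zero. By Schur's test, the map
$A\mapsto(U(t)A)_j$ from $\ell^2$ to $L^2(0,T)$ has squared norm at most
$\int_{-T}^T|J_0(2\varepsilon t)|^ddt=o(T)$. We can thus fix $T$ so that
every unit vector $A$ has $\|U(t)A\|_0\le\eta$ for some $t\le T$.

Next fix a large box $\Lambda\supset\Lambda_0$. Consider a solution of the
linear equation with any real time-dependent potential that vanishes on
$\Lambda$. On $\Lambda_0$, its Dyson series in the hopping agrees with the
free one at all orders below the distance from $\Lambda_0$ to the complement
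of $\Lambda$. The $n$th order has norm at most $(2d\varepsilon T)^n/n!$. For
large $\Lambda$ the two solutions therefore differ by at most $\eta$ in
$\|\cdot\|_0$ for $t\le T$.

In the window $[nT,(n+1)T]$, continue the true solution by deleting the whole
potential $\gamma\rho_j+h_j+V_j$ on $\Lambda$, leaving the other equations
unchanged. This continuation solves (\ref{dnls}) if the primitives
$W_j=\int_{nT}^th_j$, $j\in\Lambda$, are replaced by
$W_j^\circ=-\int_{nT}^t(\gamma\rho_j+V_j)$, evaluated on the continuation.
The $W_j^\circ$ depend only on the past and on the noise outside $\Lambda$,
and they have a fixed Lipschitz constant. By Gronwall's inequality there is
an $\eta'>0$, independent of $n$ and of the realization, such that
$$
\max_{j\in\Lambda}\sup_t|W_j-W_j^\circ|\le\eta'
\quad\Longrightarrow\quad\min_t\|A(t)\|_0\le3\eta ,
$$
where $t$ ranges over the window. Call the left-hand event a success.

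Consider any centred Gaussian noise with covariance dominated by that of $h$.
The increments of its primitives have variance at most $|t-s|\sup S$. Hence
there is a fixed compact H\"older ball $\mathcal K$ which, in each window,
contains these primitives for all $j\in\Lambda$ with probability at least
$1-\eta$. The differences $W^\circ-W$, $W\in\mathcal K$, lie in a fixed
compact set. Choose $e_1,\dots,e_N\in C_c^\infty(0,T)$ whose primitives come
within $\eta'/2$ of every element of that set.

The windows are disjoint, so the map
$(a_{nl})\mapsto\sum a_{nl}e_l(\cdot-nT)$ is bounded from $\ell^2$ into every
Sobolev space. By duality and the lower bound on $S$,
$\sum_{n,l}\langle\psi,e_l(\cdot-nT)\rangle^2$ is at most a constant times
$\int S|\hat\psi|^2$, for real test functions $\psi$. For small $\theta>0$ we
may therefore realize the noise as
$$
h_j=\tilde h_j+\theta\sum_{n,l}\zeta_{jnl}\,e_l(\cdot-nT),
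$$
with independent standard normal $\zeta_{jnl}$, and an independent Gaussian
$\tilde h$ whose covariance is dominated by that of $h$.

By Fatou's lemma, with probability at least $1-\eta$ there are infinitely
many windows in which the primitives of $\tilde h_j$, $j\in\Lambda$, lie in
$\mathcal K$. In such a window, condition on $\tilde h$, on the $\zeta$ of
earlier windows and on the $\zeta$ outside $\Lambda$. This determines
$W^\circ$. A success occurs if each vector $(\theta\zeta_{jnl})_l$,
$j\in\Lambda$, is close enough to a suitable coordinate vector, and this has
probability bounded below independently of $n$. The conditional
Borel--Cantelli lemma gives $\liminf\|A(t)\|_0\le3\eta$ with probability at
least $1-\eta$. Letting $\eta\to0$ proves the theorem. \hfill$\Box$

\section{Conclusions}
Linear decay and eventual destruction persist for coloured noise with a
power-law spectrum, but the dependence on the nonlinearity changes. For a
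chain in Ornstein--Uhlenbeck noise, $S=D/(1+t_c^2\omega^2)$, the rate is
$$
\Gamma=\frac{4D\varepsilon^2}{\gamma^2(1+t_c^2\gamma^2)},
$$
and $t_c=0$ gives the scaling found in \cite{cgjr}. For a smooth spectrum of
finite bandwidth no power law in $\gamma$ holds.

Our sharp estimates concern the loss of a small fraction of the norm, and
Theorem~2 gives only a lower limit. We have not determined the rest of the
decay curve, nor the rate on an infinite lattice once $\beta\gamma\Gamma t$
is large. By (\ref{bal}), the latter depends on how quickly the radiation
leaves the neighbours of the breather.

\end{document}
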